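\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\SE}{\mathcal{SE}^{*}}
\newcommand{\GBCE}{\mathcal{GBCE}}
\newcommand{\SBCE}{\mathcal{SBCE}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Sequential Equilibrium and Information Design in Multi-stage Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper characterizes the outcomes of a finite multi-stage game that arise in a sequential equilibrium under some information structure, a problem left open by Makris and Renou (2021). They are the outcomes of \emph{graded Bayes correlated equilibria}, in which a mediator recommends an action and grades the alternatives by how unlikely they are as mistakes. A computable number of grades suffices. This number can be chosen independently of payoffs with two players, but not with three.
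\end{abstract}

\maketitle

\section{Introduction}

This paper extends the equivalence theorem of Makris and Renou (2021), henceforth MR, to sequential equilibrium. The extension holds for every finite multi-stage game.\medskip

An analyst knows the \emph{base game} that some agents play, but not what else they learn while playing it. Each specification of their additional signals is an \emph{expansion} of the base game. Building on Bergemann and Morris (2016), MR show that the Bayes-Nash outcomes of all expansions are those that an omniscient mediator can induce by recommending actions. They prove the same for two versions of perfect Bayesian equilibrium, and leave sequential equilibrium as an open problem.\medskip

The obstacle is that an information structure makes no mistakes. A surprised player must blame his opponents, whose mistakes are independent and depend only on what they know. A signal therefore matters in two ways: it determines what its recipient does, and which mistakes he is prone to. Merging the signals that lead to the same action preserves the first role and destroys the second.\medskip

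We let the mediator keep both roles. Along with each recommendation, it gives every other action a \emph{grade} in $\{1,\dots,K\}$. Players explain what they see by the deviations of least total grade. If obedience is then always optimal, we have a \emph{graded Bayes correlated equilibrium}. Our main result (Theorem \ref{th:main}) is that, for a single number $K$ computable from the base game, these equilibria generate exactly the sequential equilibrium outcomes of all expansions. The analyst's problem thus reduces to finitely many linear programs.\medskip

Three simpler answers turn out to be false. First, the set of outcomes is not described by weak inequalities alone, since it need not be closed (Section \ref{sec:ex}). Second, even its closure can be strictly smaller than the set of sequential Bayes correlated equilibrium outcomes of MR. Third, with three or more players, no signal sets chosen independently of payoffs are always large enough (Proposition \ref{pr:three}). With two players, such signal sets do exist.\medskip

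The work lies in bounding $K$. An off-path belief must be justified by opponents' mistakes. The opponents who are prone to these mistakes have beliefs of their own, which must be justified by further mistakes, and so on. We show that this chain can be cut down to a bounded number of layers. Within a layer, the grades of several players must add up to a common total, and we give an exact linear test for when this can be done with finitely many grades.\medskip

Apart from MR, the closest paper is Sugaya and Wolitzky (2021). These authors show that, when the mediator \emph{may} tremble, the sequential equilibrium outcomes of mediated multi-stage games are the sequential communication equilibrium outcomes of Myerson (1986). Gerardi and Myerson (2007) show that ruling out the mediator's trembles can matter in Bayesian games with communication; see also Salcedo (2013) for games of moral hazard.

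A parallel difficulty arises in static games. Dhillon and Mertens (1996) show that direct recommendations do not generate all perfect correlated equilibria. Chatterji and Govindan (2006) show that each such equilibrium distribution can be reached with finitely many copies of the strategy space as messages. Luo, Qiao and Sun (2022) and Kline, Huang and Man (2026) obtain characterizations by changing the model of trembles. Enlarging recommendations by an index is thus not a new idea, and describing consistent beliefs by integer orders of trembles goes back to Kreps and Wilson (1982). Our contribution is the uniform and computable bound for multi-stage games, together with the results on when it depends on payoffs.

\section{An Introductory Example}\label{sec:ex}

\textit{\textbf{Example 1.}} The state $\omega\in\{0,1\}$ is uniformly distributed and unobserved. At the first stage, player 1 stays out, invests or enters. Player 2 sees this choice and, at the second stage, fights or accommodates. Staying out gives player 1 a payoff of $0$. Investing gives him $1$ in state $1$ and $-1$ in state $0$. Entering gives him $2$ if he is accommodated and $-1$ if he is fought. Player 2 gets $-1$ if he fights an entry in state $0$, and $0$ otherwise.\medskip

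Can a designer keep player 1 out for sure? Under the solution concepts of MR, she can. Player 2 fights every entry, believing that entry occurs only in state $1$, although player 1 knows nothing about the state.\medskip

Under sequential equilibrium, she cannot. Suppose that player 1 stays out after all his signals. Since he does not invest, each signal gives state $1$ a probability of at most $1/2$, hence of exactly $1/2$. Along a subsequence of the trembles that generate beliefs, one signal $m$ always has the highest probability of entry. Every history in which the state is $0$ and player 1 enters after $m$ then has positive limit probability within player 2's information set. So player 2 accommodates at these histories. Entering after $m$ yields at least $\frac12\cdot2-\frac12>0$, a contradiction.\medskip

The designer can nevertheless come arbitrarily close. In state $1$, with probability $\eta>0$, she tells player 1 to invest and gives entry the grade $1$. Otherwise, she tells him to stay out and gives entry the grade $2$. If an action of grade $k$ is played by mistake with probability $\varepsilon^k$, player 2 attributes any entry to the informed type of player 1, and is willing to fight. Player 1 is then willing to obey, and stays out with probability $1-\eta/2$. The set of attainable outcomes is therefore not closed. \hfill$\blacksquare$

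\section{Multi-stage Games and Expansions}

We use the model of MR. All sets in this section are finite.

\subsection{The base game}

The base game $\Gamma$ has a set $I$ of $n$ players and $T$ stages. At stage $t$, Nature draws a state $\omega_t$ and private signals $(s_{i,t})_i$, with probabilities that may depend on all earlier states, signals and actions. The players then simultaneously choose actions $a_{i,t}\in A_{i,t}$. Player $i$ knows his private history $h_i^t$, which lists his signals up to stage $t$ and his own earlier actions. His payoff $u_i$ depends on the terminal history. An \emph{outcome} is a distribution over terminal histories of $\Gamma$.

A \emph{node} $z=(h^t,\omega^t)$ lists everything that has happened before the players move at stage $t$. We write $z^1,\dots,z^t=z$ for the nodes on the path to $z$, and $p(z)$ for the product of Nature's probabilities along that path. Only nodes with $p(z)>0$ belong to the game.

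\subsection{Expansions}

An expansion $\Gamma_\pi$ is given by sets $M_{i,t}$ of additional signals and kernels $\xi_t$. At node $z$, after earlier additional signals $m^{t-1}$, the profile $m_t$ is drawn with probability $\xi_t(m_t|z,m^{t-1})$, and player $i$ privately observes $m_{i,t}$ before moving. Nature's other moves and the payoffs are as in $\Gamma$.

A \emph{sequential equilibrium} of $\Gamma_\pi$ is a pair $(\sigma,\beta)$ of behavioral strategies and beliefs that is sequentially rational and consistent. Consistency means that $(\sigma,\beta)$ is a limit of completely mixed strategies and their Bayesian beliefs, with Nature's moves and the kernels $\xi_t$ held fixed. We want to characterize
\[
\SE(\Gamma):=\bigcup_{\Gamma_\pi\text{ an expansion of }\Gamma}\{\text{outcomes of sequential equilibria of }\Gamma_\pi\}.
\]

For comparison, let $\SBCE(\Gamma)$ be the set of sequential Bayes correlated equilibrium outcomes. By Theorem 3 of MR, it is the set of outcomes of conditional probability perfect Bayesian equilibria of all expansions. In these equilibria, beliefs may be generated by trembles that are correlated across players and with the state. Thus $\SE(\Gamma)\subseteq\SBCE(\Gamma)$.

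\section{The Equivalence Theorem}

\subsection{Graded Bayes correlated equilibrium}

A \emph{feedback rule} $f$ recommends an action profile $f(z)$ at every node $z$. Let $g_i(f,z,b)$ be player $i$'s loss from a single deviation to $b$ at $z$. That is, it is his expected payoff from $z$ when everybody follows $f$, minus his expected payoff when he plays $b$ at $z$ and $f$ is followed otherwise.

A \emph{$K$-graded rule} $\theta=(f,k)$ also specifies a grade $k(z,i,b)\in\{1,\dots,K\}$ for each node $z$, player $i$ and action $b\ne f_i(z)$. The mediator secretly draws $\theta$ from a distribution $\mu$. At node $z$, it privately tells player $i$ the recommendation $f_i(z)$ and the grades $k(z,i,\cdot)$.

The \emph{cost} of $(\theta,z)$ in the eyes of player $i$ is the total grade of his opponents' deviations on the path to $z$:
\[
\sum_{j\neq i}\ \sum_{s<t:\ a_{j,s}\neq f_j(z^s)}k(z^s,j,a_{j,s}).
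\]
A private history $Y$ of player $i$ consists of $h_i^t$ and the messages he has received. Among the pairs $(\theta,z)$ with $\mu(\theta)>0$ that generate $Y$, let $L(Y)$ be the set of those with least cost.

\begin{definition}
The distribution $\mu$ is a \emph{$K$-graded Bayes correlated equilibrium} if, for every player $i$, every private history $Y$ and every action $b$ available at $Y$,
\begin{equation}\label{eq:ob}
\sum_{(\theta,z)\in L(Y)}\mu(\theta)\,p(z)\,g_i(f,z,b)\ \ge\ 0 .
\end{equation}
\end{definition}

We let $\GBCE_K(\Gamma)$ be the set of outcomes of these equilibria under obedient play. If the least cost at $Y$ is zero, \eqref{eq:ob} is an ordinary obedience constraint.

\subsection{The main result}

\begin{theorem}\label{th:main}
For every base game $\Gamma$, there is an integer $K(\Gamma)$ such that
\[
\SE(\Gamma)=\GBCE_K(\Gamma)\qquad\text{for all }K\ge K(\Gamma).
\]
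If payoffs and Nature's probabilities are rational, an algorithm computes such an integer from $\Gamma$. If $n\le2$, it can be chosen to depend only on $T$ and the numbers of states, base signals and actions.
\end{theorem}

Theorem \ref{th:main} is a revelation principle. One collection of signal sets, with $|A_{i,t}|K^{|A_{i,t}|-1}$ signals for player $i$ at stage $t$, serves for all outcomes of $\Gamma$, and both strategies and trembles can be fixed in advance.

\begin{corollary}\label{co:poly}
The set $\SE(\Gamma)$ is convex and is a finite union of relative interiors of polytopes. Its closure is a polytope. With rational data, one can compute these polytopes. In particular, one can decide whether a rational outcome is attainable, compute the supremum of a rational linear objective, and decide whether it is achieved.
\end{corollary}

\begin{proof}
A public lottery over expansions gives convexity. The support of $\mu$ determines the sets $L(Y)$, so for each support \eqref{eq:ob} is a linear system. The outcome is linear in $\mu$, and there are finitely many supports. Finally, a convex finite union of polytopes is a polytope.
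\end{proof}

The proof of Theorem \ref{th:main} is in the Appendices. A graded equilibrium is a sequential equilibrium of the expansion whose signals are the mediator's messages (Appendix \ref{ap:easy}). For the converse, we summarize a sequential equilibrium by a \emph{certificate}, which records how often each set of graded mistakes is available (Appendix \ref{ap:cert}). Each obedience constraint then involves a single total grade, and different totals are linked only through supports.

We next keep, for each kind of mistake, only the first total at which it appears (Appendix \ref{ap:comp}). One ordering is not enough for this. A player with a very low grade must still explain every surprise, and may need opponents with very high grades to do so. We therefore track a small total and a large total. The last step is to decide when a total can be shared among several players using finitely many shares (Appendix \ref{ap:share}). With two players, equal shares always do. With three, this is where payoffs enter the bound.

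\section{Applications}

\subsection{How many signals does a designer need?}

For $\delta\in[0,1]$, the game $\Gamma_\delta$ has three players, two stages, no states and no base signals. At the first stage, player 1 chooses $C$, $D$ or $E$, and players 2 and 3 choose $C$ or $D$. At the second stage, each player chooses $0$ or $1$. Payoffs are the sum of the following terms.
\begin{itemize}
\item[-] Playing $D$ costs $2$.
\item[-] By playing $E$, player 1 gets $1$ if player 3 chooses $0$, and $-1$ otherwise.
\item[-] Choosing $0$ yields $0$. Choosing $1$ yields $-1$, with three exceptions. It yields $1$ to player 1 after $(D,D,C)$ if player 3 chooses $1$. It yields $1$ to player 2 after $(D,D,D)$ if player 1 chooses $1$. It yields $\delta$ to player 3 after $(D,D,C)$ if players 1 and 2 both choose $1$.
\end{itemize}
Let $\nu$ be the outcome in which all play $C$ and then $0$.

\begin{proposition}\label{pr:three}
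\begin{itemize}
\item[(i)] If $\delta>0$, then $\nu\in\SE(\Gamma_\delta)$, but every expansion that implements $\nu$ has $|M_{1,1}|\ge1/\delta$.
\item[(ii)] We have $\nu\in\SBCE(\Gamma_0)$, but player 1 plays $E$ with probability one at every outcome in $\SE(\Gamma_0)$.
\end{itemize}
\end{proposition}

The proof is in Appendix \ref{ap:three}. To deter $E$, player 3 must be willing to choose $1$, so he must expect the others to have played $D$ and to choose $1$. Player 2 does so only if he suspects that player 3 has also deviated, which requires a lower grade for player 1. That type of player 1 needs a justification in turn. Grades thus keep falling, and $\delta$ measures how much of this descent can be stopped.

Part (i) shows that the restriction $n\le2$ in the last claim of Theorem \ref{th:main} cannot be relaxed. Part (ii) shows that $\SBCE$ can be far from $\SE$.

\subsection{Bilateral bargaining}

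In the bargaining model of MR, a seller makes an offer $a_1$ from a finite set, and a buyer with value $\omega>0$ accepts or rejects it. Neither observes $\omega$ in the base game. Let $\omega_L$ be the lowest value and $\omega_L^-$ the highest offer below it. As in MR, every value and the mean $\mathbb E(\omega)$ are feasible offers. MR show that the buyer and seller payoffs in $\SBCE$ form the triangle with vertices
\[
(0,\mathbb E(\omega)),\qquad(\mathbb E(\omega)-\omega_L^-,\ \omega_L^-),\qquad(0,\omega_L^-).
\]
Their construction has the buyer infer $\omega_L$ from the deviation of an uninformed seller, which is not consistent. Yet the whole triangle is attained in sequential equilibrium, and two grades are enough for each vertex.

For the first vertex, the mediator recommends the offer $\omega$, and acceptance if and only if $a_1\le\omega$. For the other two, it recommends a fixed offer $a^*$ and gives every other offer the grade $1$ in state $\omega_L$ and $2$ otherwise. After another offer the buyer believes that $\omega=\omega_L$, and is told to accept if and only if $a_1\le\omega_L^-$. Take $a^*=\omega_L^-$, always accepted, or $a^*=\mathbb E(\omega)$, accepted with probability $\omega_L^-/\mathbb E(\omega)$ in every state. In both cases the seller earns $\omega_L^-$ whatever the grades tell him, and no other offer earns more. Convexity gives the rest of the triangle.

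\section{Conclusion}

Sequential equilibrium admits a finite revelation principle for information design, provided that the mediator grades mistakes as well as recommending actions. Our bound on the number of grades is very large, and we make no claim that it or the algorithm is efficient. We also keep the assumption of MR that signal sets are finite. Infinite expansions, and the true complexity of the designer's problem, remain open.

\appendix
\section*{Appendices}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{From graded equilibria to sequential equilibria}\label{ap:easy}

We show that $\GBCE_K(\Gamma)\subseteq\SE(\Gamma)$ for every $K$. Given $\mu$, take the mediator's messages as additional signals. Let $\xi_t(m_t|z,m^{t-1})$ be the $\mu$-probability that $\theta$ sends $m_t$ at $z$, given that it sends $m^{t-1}$ at $z^1,\dots,z^{t-1}$. Let players obey, and tremble to each action of grade $k$ with probability $\varepsilon^k$.

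Player $i$'s own trembles are constant across a private history $Y$. So, as $\varepsilon\to0$, his beliefs at $Y$ are those induced by the weights $\mu(\theta)p(z)$ on $L(Y)$. By \eqref{eq:ob}, no single deviation is profitable. For consistent assessments of finite games with perfect recall, this implies sequential rationality (Hendon, Jacobsen and Sloth, 1996).

\subsection{Certificates}\label{ap:cert}

An \emph{option} is a triple $(z,j,b)$ of a node, a player and one of his actions at that node. A \emph{plan} $\varphi$ is a feedback rule $f$ together with a set of \emph{marked} options. Fix $\bar u$ larger than the range of every payoff function, and put
\[
\gamma_i(\varphi,z,b):=g_i(f,z,b)-\bar u\,\ind\{(z,i,b)\text{ is marked}\}.
\]
Marks are slack variables. They let us write obedience as an equality.

A \emph{scenario} $e=(\varphi,S)$ is a plan with a set $S$ of options $(z,j,b)$ such that $b\ne f_j(z)$. We call these options \emph{flags}, and say that $(z,j,b)$ belongs to $j$. There are finitely many scenarios. A \emph{graded scenario} $(e,v)$ gives each flag a positive integer grade. We write $|v|$ for the total grade.

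The \emph{view} $J$ of player $i$ at $(e,z)$ consists of $h_i^t$, the recommendations $f_i(z^1),\dots,f_i(z^t)$, and his flags on the path, that is, the pairs $(s,b)$ with $s\le t$ and $(z^s,i,b)\in S$. Adding the vector $x$ of grades of these flags gives the \emph{graded view} $(J,x)$.

The scenario $e$ \emph{explains} $J$ at $z$ if $J$ is player $i$'s view at $(e,z)$, and $S$ consists exactly of his flags on the path and of his opponents' deviations on the path. The latter are the options $(z^s,j,a_{j,s})$ with $j\ne i$, $s<t$ and $a_{j,s}\ne f_j(z^s)$. In that case, $(e,v)$ explains $(J,x)$ at \emph{level} $\ell$, where $x$ lists the grades of $i$'s flags and $\ell=|v|-|x|$. Let $\gamma_J(e)$ be the sum of the vectors $p(z)\gamma_i(\varphi,z,\cdot)$ over the nodes $z$ at which $e$ explains $J$.

Let $\rho$ be a finitely supported nonnegative measure on graded scenarios. Call the elements of its support \emph{present}, and let
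\[
G(J,x,\ell):=\sum_{(e,v)\text{ explains }(J,x)\text{ at level }\ell}\rho(e,v)\,\gamma_J(e).
\]

\begin{definition}
The measure $\rho$ is a \emph{certificate} if the scenarios without flags have total mass one and the following hold.
\begin{itemize}
\item[(C1)] If $(\varphi,S,v)$ is present and $S'\subseteq S$, then some $(\varphi,S',v')$ with $v'\le v|_{S'}$ is present.
\item[(C2)] If $(J,x)$ is a graded view at a present graded scenario and some node, then a present graded scenario explains $(J,x')$ for some $x'\le x$.
\item[(C3)] $G(J,x,\ell)=0$ unless $(J,x,\ell)$ is \emph{undercut}, which means that a present graded scenario explains $(J,x')$ at a level below $\ell$ for some $x'\le x$.
\end{itemize}
It is \emph{exact} if these conditions hold with $v'=v|_{S'}$ and $x'=x$. Its outcome is obtained by drawing a plan from $\rho(\cdot,\emptyset)$ and following its feedback rule.
\end{definition}

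\begin{lemma}\label{le:nec}
Every outcome in $\SE(\Gamma)$ is the outcome of an exact certificate.
\end{lemma}

\begin{proof}
Let $(\sigma,\beta)$ be a sequential equilibrium of $\Gamma_\pi$. We use the curve selection lemma: a point in the closure of a set defined by polynomial equations and strict inequalities is the endpoint of a real-analytic curve in that set (Milnor, 1968, Lemma 3.1). It gives completely mixed strategies $\sigma^\varepsilon\to\sigma$ whose Bayesian beliefs converge to $\beta$ and which satisfy
\begin{equation}\label{eq:mono}
\sigma^\varepsilon(a|Y)\sim c(a|Y)\,\varepsilon^{k(a|Y)},\qquad c(a|Y)>0,\quad k(a|Y)\in\{0,1,2,\dots\},
\end{equation}
at every information set $Y$. Put $k^+:=\max\{k,1\}$.

Construct a random plan $\tilde\varphi$ by going down the tree of $\Gamma$, with conditionally independent draws. At each node $z$, draw signals from $\xi_t$, given the signals drawn at the predecessors of $z$. This determines an information set $Y_j(z)$ for each player. Draw $f_j(z)$ from $\sigma_j(\cdot|Y_j(z))$. Mark $(z,j,b)$ with probability $d/\bar u$, where $d$ is the expected loss under $(\sigma,\beta)$ from playing $b$ instead of $f_j(z)$ at $Y_j(z)$. Sequential rationality gives $d\ge0$. Define
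\[
\rho(\varphi,S,v):=\mathbb E\Big[\ind\{\tilde\varphi=\varphi\}\prod_{(z,j,b)\in S}c(b|Y_j(z))\,\ind\{k^+(b|Y_j(z))=v(z,j,b)\}\Big].
\]
The outcome is that of $\sigma$, and exact (C1) is clear. For exact (C2), take a realization that contributes to the present graded scenario. Keep $i$'s flags on the path, delete all other flags, and flag his opponents' deviations with their grades $k^+$.

For exact (C3), it suffices to consider the least level $\ell$ at which $(J,x)$ is explained. Split $G(J,x,\ell)$ according to player $i$'s information set $Y$ in $\Gamma_\pi$. His own recommendations and flags contribute a factor that is constant on $Y$. We may assume it is positive.

Weight each deviation $a$ of an opponent by $c\,\varepsilon^{k^+}$, and sum over the opponents' past recommendations. A past action $a$ at an information set $Y'$ then receives the weight
\[
\sigma(a|Y')+(1-\sigma(a|Y'))\,c(a|Y')\,\varepsilon^{k^+(a|Y')}\ \sim\ c(a|Y')\,\varepsilon^{k(a|Y')}.
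\]
So the terms of lowest order in $\varepsilon$ weight the histories in $Y$ in proportion to $\beta$. The part of $G(J,x,\ell)$ that comes from $Y$ collects the terms of order $\ell$. As $\ell$ is minimal, there are either none, or they are the terms of lowest order. Given the history, the opponents' current recommendations and all later ones are drawn from $\sigma$. Hence $g_i(f,z,b)$ averages to $d$, the marks subtract $d$, and this part is zero.
\end{proof}

\begin{lemma}\label{le:suf}
The outcome of a certificate with grades at most $K_0$ belongs to $\GBCE_K(\Gamma)$ for $K=nTK_0+1$.
\end{lemma}

\begin{proof}
We first make the certificate exact. For $v\in\{1,\dots,K_0\}^S$, let $\rho'(e,v):=\sum_{v'\le v}\rho(e,v')$. Then $\rho'$ has the same outcome and satisfies exact (C1) and (C2). Suppose that no element of its support explains $(J,x)$ at a level below $\ell$. Then no element of the support of $\rho$ explains any $(J,x')$ with $x'\le x$ at a level below $\ell$. So the terms that make up $G'(J,x,\ell)$ raise only player $i$'s grades, and $G'(J,x,\ell)=\sum_{x'\le x}G(J,x',\ell)=0$. We may thus assume that $\rho$ is exact.

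Regard $(S,v)$ as a set of graded flags, and define
\[
\mathbb P(\varphi,S,v):=\sum_{(S',v')\supseteq(S,v)}(-1)^{|S'\setminus S|}\,\eta^{|v'|}\rho(\varphi,S',v').
\]
By exact (C1), for small $\eta>0$, $\mathbb P$ is nonnegative and has the same support as $\rho$. By M\"obius inversion, the $\mathbb P$-mass of the event that the plan is $\varphi$ and the graded flags include $(S,v)$ is $\eta^{|v|}\rho(\varphi,S,v)$. In particular, $\mathbb P$ is a probability distribution whose marginal on plans is $\rho(\cdot,\emptyset)$.

The mediator draws $(\varphi,S,v)$ from $\mathbb P$, recommends $f$, gives the flags their grades, and gives all other deviations the grade $K$. Private histories are then graded views. Fix one, $(J,x)$. By exact (C2), it is explained at some least level $\ell$, and $\ell<K$. By exact (C1), the pairs of least cost are those in which all the opponents' deviations are flagged and have total grade $\ell$.

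Apply inclusion-exclusion to the event that player $i$ has no further flag on the path. The left-hand side of \eqref{eq:ob}, with $\gamma_i$ in place of $g_i$, becomes the $b$-coordinate of
\[
\sum_{(J',x')}\pm\,\eta^{|x'|+\ell}\,G(J',x',\ell),
\]
where $(J',x')$ ranges over $(J,x)$ and the graded views obtained from it by adding flags. No such $(J',x')$ is explained at a level below $\ell$. Otherwise, deleting the added flags would give an explanation of $(J,x)$ at that level. So every term vanishes by exact (C3). Since $g_i\ge\gamma_i$, \eqref{eq:ob} holds.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{ap:comp}

A \emph{share vector} for a scenario $e$ is a probability vector $u$ on $I$ whose support is the set of players with flags in $e$. A \emph{share problem} is a pair $(E,\mathcal B)$, where $E$ is a set of scenarios with at least one flag each and $\mathcal B$ is a set of views. A \emph{solution} is a finitely supported nonnegative measure $\lambda$ on pairs $(e,u)$ that gives positive mass to exactly the scenarios in $E$ and satisfies
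\begin{equation}\label{eq:share}
\sum_{e\in E}\lambda(e,\,u_i=s)\,\gamma_J(e)=0\qquad\text{whenever }J\in\mathcal B\text{ or }s=1,
\end{equation}
for every player $i$, view $J$ of $i$, and $s\in[0,1]$. There are finitely many share problems.

\begin{lemma}\label{le:N}
There is an integer $N$ such that every solvable share problem has a solution in which all shares are multiples of $1/N$. It is computable from rational data. If $n\le2$, we can take $N=2$.
\end{lemma}

We prove Lemma \ref{le:N} in Appendix \ref{ap:share}. Let $q$ be the number of options, let $R$ be $2^{n+1}$ times the number of scenarios, and let $B:=2N\,q!$.

\begin{lemma}\label{le:comp}
The outcome of an exact certificate is also the outcome of a certificate with grades at most $B^{2R}$.
\end{lemma}

Appendix \ref{ap:easy} and Lemmas \ref{le:nec}--\ref{le:comp} prove Theorem \ref{th:main}, with $K(\Gamma)=nTB^{2R}+1$.

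\begin{proof}[Proof of Lemma \ref{le:comp}]
Let $\rho$ be an exact certificate. We refer to its elements and grades as \emph{old}.\medskip

\textit{Layers.} A \emph{colored scenario} $(e,C)$ is a scenario with a subset $C$ of the players who have flags in $e$. These players and their flags are \emph{small}. The other flags and their owners are \emph{large}. Given grades $v$, the \emph{position} of $(e,C,v)$ is $(w,W)$, where $w$ is the total grade of the small flags and $W$ that of the large flags. We order positions lexicographically. If $e$ occurs in the support of $\rho$, the \emph{first position} of $(e,C)$ is its least position over all $v$ with $(e,v)$ present.

Let $\mathcal K$ consist of all first positions $(w,W)$ and the corresponding pairs $(w,0)$. Then $|\mathcal K|\le R$. The \emph{layer} $(w,W)\in\mathcal K$ consists of all $(e,C,v)$ at that position with $(e,v)$ present, each with mass $\rho(e,v)$. It is \emph{pure} if exactly one of $w,W$ is positive, and \emph{mixed} if both are.

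A pure layer defines a share problem. Let $E$ be the set of its scenarios, and $\mathcal B$ the set of views that no present graded scenario of total grade below $w+W$ explains. Give each player his fraction of the total grade. The left-hand side of \eqref{eq:share} is then a sum of terms $G(J,x,\ell)$ with $|x|+\ell=w+W$. If $J\in\mathcal B$ or $\ell=0$, they vanish by exact (C3). So the problem is solvable.\medskip

\textit{New grades.} Give each layer $(w,W)$ new totals. Let $w^*:=B^r$ if $w$ is the $r$-th smallest positive first coordinate in $\mathcal K$. Let $W^*:=B^{R+r}$ if $W>0$ and $(w,W)$ is the $r$-th element of $\mathcal K$. Zero totals stay zero. We modify the layers as follows.
\begin{itemize}
\item[-] The layer $(0,0)$ is unchanged.
\item[-] A pure layer is replaced by a solution of its share problem, as in Lemma \ref{le:N}, with the same color. Player $i$'s flags divide $u_i(w^*+W^*)$ equally.
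\item[-] In a mixed layer, masses are unchanged and the large flags divide $W^*$ equally. Deleting the large flags leaves a scenario of the layer $(w,0)$, by exact (C1). The small flags receive the grades of one occurrence of that scenario in the new layer $(w,0)$. This occurrence is chosen once for each such scenario and each $w$.
\end{itemize}
Let $\rho^*$ be the sum of the new layers, with colors forgotten. It has the same outcome as $\rho$, and its grades are positive integers no larger than $B^{2R}$. Each new layer contains the same colored scenarios as the old one. We call an occurrence of $(e,C)$ in the new layer of its first position a \emph{representative} of $(e,C)$.

In the new layer $(w,W)$, every small flag exceeds $w^*/B$ and every large flag exceeds $W^*/B$. This has three consequences.
\begin{itemize}
\item[(a)] If $w'<w$, the small total of the layer $(w',W')$ is below every small flag of the layer $(w,W)$.
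\item[(b)] If $(w',W')$ precedes $(w,W)$, the large total of the former layer is below every large flag of the latter.
\item[(c)] Every small total is below every large flag.
\end{itemize}
We now check the three conditions for $\rho^*$.\medskip

\textit{Condition (C1).} Take an element of the new layer $(w,W)$ and delete at least one flag, keeping the colors. By exact (C1), the resulting colored scenario has a first position $(w',W')$ that precedes $(w,W)$. A representative has lower grades on the large flags by (b), and on the small flags by (a) if $w'<w$. If $w'=w$, no small flag was deleted. Then either there are no small flags, or the layer $(w,W)$ is mixed and, by construction, some representative has the same small grades.\medskip

\textit{Condition (C2).} Let $(J,x)$ be a graded view of player $i$ at an element of the new layer $(w,W)$ and a node $z$. Take an old element of that layer with the same colored scenario, and let $(J,x^\circ)$ be the graded view at $z$ there. By exact (C2), some old element explains $(J,x^\circ)$. Color its flags small if they belong to $i$ and large otherwise. The first position $(w',W')$ of this colored scenario has $w'\le|x^\circ|$. A representative explains some $(J,x')$, and we claim that $x'\le x$.

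There is nothing to prove if $J$ has no flags. If $i$ is large in the given element, use (c). If he is small, then $w'\le|x^\circ|\le w$, and (a) applies if $w'<w$. If $w'=w$, the flags in $J$ are all the small flags of both elements. They divide $w^*$ equally in both, so $x'=x$.\medskip

\textit{Condition (C3).} Fix $(J,x,\ell)$, with $J$ a view of player $i$. Split $G^*(J,x,\ell)$ by layers, and within a mixed layer by the cases below. We show that if some part is nonzero, then $(J,x,\ell)$ is undercut. The part from the layer $(0,0)$ is zero, by (C3) for $\rho$ at level $0$.

\emph{Case 1: a pure layer.} If $J\in\mathcal B$ or $\ell=0$, the part is zero by \eqref{eq:share}. Otherwise, an old element of smaller total grade explains $J$. Give its flags the color of the layer. By (a) or (b), the total grade of a representative is below every flag of the layer. So it undercuts $(J,x,\ell)$.

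\emph{Case 2: a mixed layer $(w,W)$, where the opponents' flags have both colors.} Take one such element and recolor all the opponents' flags large. The first position $(w',W')$ of the new colored scenario has $w'<w$. A representative gives $i$ lower grades, by (a) or (b), and has a level below $\ell$, by (b).

\emph{Case 3: a mixed layer $(w,W)$, where $i$ is large and the opponents' flags are small.} A nonempty part equals $\sum_{|x^\circ|=W}G(J,x^\circ,w)$. If this is nonzero, exact (C3) gives an old element that explains one of these $(J,x^\circ)$ at a level below $w$. Color it in the same way. Its first position has $w'<w$. A representative gives $i$ lower grades by (b), and has a level below $\ell$ by (a).

\emph{Case 4: a mixed layer $(w,W)$, where $i$ is small and the opponents' flags are large.} A nonempty part equals $\sum_{|x^\circ|=w}G(J,x^\circ,W)$. If this is nonzero, an old element explains one of these $(J,x^\circ)$ at a level below $W$. Color it in the same way. Its first position $(w',W')$ precedes $(w,W)$, so a representative has a level below $\ell$ by (b). It gives $i$ lower grades by (a) if $w'<w$. If $w'=w$, it gives him the grades $x$, since his flags divide $w^*$ equally in both layers.
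\end{proof}

\subsection{Solving share problems}\label{ap:share}

The notation of the next lemma and its proof is local. Let $P$ be a finite set of \emph{ports}, partitioned into triples. The \emph{companions} of a port are the two other ports of its triple. Let $D\subseteq\mathbb R_+^P\times\mathbb R_+^P$ be a polyhedral cone that is \emph{symmetric}, that is, invariant under exchanging the two factors. Let $m\in\mathbb R^P$ be strictly positive, with a common value $m_\tau$ on each triple $\tau$.

A \emph{realization} of $m$ gives each triple $\tau$ a finitely supported measure of mass $m_\tau$ on the ways of assigning to its ports three positive numbers with sum one. Writing $M_p(x)$ for the mass with which port $p$ receives $x$, we require
\[
(M(x),M(1-x))\in D\qquad\text{for all }x\in(0,1).
\]

\begin{lemma}\label{le:tri}
The vector $m$ has a realization if and only if $D$ has a symmetric face $D'$ with the following properties.
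\begin{itemize}
\item[(i)] The relative interior of $D'$ contains a point $(m-h,h)$ such that $\sum_{p\in\tau}h_p=m_\tau$ for every triple $\tau$.
\item[(ii)] The ports can be listed as $p_1,p_2,\dots$ so that, for every $j$, some $(y,y')\in D'$ has $y_{p_j}>0$, and has $y'_p=0$ unless both companions of $p$ are among $p_1,\dots,p_{j-1}$.
\end{itemize}
In that case, there is a realization that uses only dyadic rationals.\footnote{The form of this test, a linear condition together with an order of activation, is modeled on the reachability criterion for continuous Petri nets of Fraca and Haddad (2015). We do not use their result.}
\end{lemma}

\begin{proof}
$(\Rightarrow)$ Let $D'$ be the smallest face that contains all the pairs $(M(x),M(1-x))$. It is symmetric. With $h:=\sum_x xM(x)$, we have $(m-h,h)=\sum_x(1-x)\,(M(x),M(1-x))$. All coefficients are positive, which gives (i). For (ii), list the ports in increasing order of the smallest number they receive. If that number is $x$ for $p_j$, take $(y,y')=(M(x),M(1-x))$. A port that receives $1-x$ has companions that receive less than $x$.\medskip

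$(\Leftarrow)$ Replace $D$ by $D'$ and write $l:=m-h$. Since $(l,h)$ is relatively interior and $(h,l)\in D$, the vectors $l$ and $h$ have the same support, so both are strictly positive. Let $Q$ be a large power of two, and suppose that no realization uses only multiples of $1/Q$. We rescale numbers to integers in $\{1,\dots,Q-1\}$. The symbols $\lesssim$ and $O(\cdot)$ hide constants that do not depend on $Q$ or on the multipliers below.

By Farkas' lemma, there are vectors $\psi(x)\in\mathbb R^P$ and numbers $\kappa_\tau$ such that
\begin{align*}
s(\tau,v)&:=\kappa_\tau+\textstyle\sum_{p\in\tau}\psi_p(v_p)\ge0&&\text{for all positive integers $(v_p)_{p\in\tau}$ with sum $Q$},\\
r_{y,y'}(x)&:=-\langle y,\psi(x)\rangle-\langle y',\psi(Q-x)\rangle\ge0&&\text{for all $(y,y')\in D$ and all $x$},\\
\bar\kappa&:=-\textstyle\sum_\tau\kappa_\tau m_\tau>0.
\end{align*}
(If $\psi^0(x),\psi^1(x)$ are the multipliers of the cone constraint at $x$, take $\psi(x)=\psi^0(x)+\psi^1(Q-x)$ and use the symmetry of $D$.) Write $r:=r_{l,h}$. By relative interiority, $r_{y,y'}(x)\lesssim r(x)$ for each fixed $(y,y')\in D$. In particular, $r(Q-x)=r_{h,l}(x)\lesssim r(x)$.

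Let $F(x):=\langle l,\psi(x)\rangle$. For $x_0+x_1+x_2=Q$, sum $s(\tau,v)$ over all triples and all six assignments of $x_0,x_1,x_2$, with weight $h_p/2$ when $x_0$ goes to port $p$. Call this sum $\Sigma(x_0;x_1,x_2)$. Since $l_p$ is the sum of $h$ over the companions of $p$,
\[
\Sigma(x_0;x_1,x_2)=\langle h,\psi(x_0)\rangle+\tfrac12\big(F(x_1)+F(x_2)\big)-\bar\kappa.
\]
All weights are positive, so permuting the arguments changes $\Sigma$ by at most a constant factor. For $a+b<Q$, we obtain the identity
\begin{equation}\label{eq:Delta}
\Delta(a,b):=\tfrac12\big(F(a)+F(b)\big)-F(a+b)=\Sigma(Q-a-b;a,b)+r(a+b)+\bar\kappa,
\end{equation}
where all three terms on the right are nonnegative.

Put $c:=Q/16$ and $a_0:=2^{|P|+1}$. Let $\epsilon$ be the oscillation (maximum minus minimum) of $F$ on $[c,Q-c]$, and $\bar\epsilon$ its oscillation on $[a_0,Q-a_0]$. By \eqref{eq:Delta}, $0<\bar\kappa\le\Delta(c,c)\le\epsilon$. We show that $\bar\epsilon\lesssim\epsilon$ and that $\epsilon\log Q\lesssim\bar\epsilon$. For large $Q$, this is a contradiction.\medskip

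\textit{Step 1: $\bar\epsilon\lesssim\epsilon$.} By \eqref{eq:Delta}, $s(\tau,v)\lesssim\epsilon$ when all $v_p\ge c$, and $r(x)\le\epsilon$ on $[2c,Q-c]$.

We first show that each $\psi_p$ is almost affine on $X:=[c,Q-2c]$, by a standard stability argument. Let $x,x+b\in X$ with $b\ge0$, and let $p'$ be a companion of $p$. Compare the assignments that give $(x+b,c)$ and $(x,c+b)$ to $(p,p')$. This yields
\[
\psi_p(x+b)-\psi_p(x)=\psi_{p'}(c+b)-\psi_{p'}(c)+O(\epsilon).
\]
So all second differences $\psi_p(x-b)-2\psi_p(x)+\psi_p(x+b)$ within $X$ are $O(\epsilon)$. Subtract the affine function that agrees with $\psi_p$ at the endpoints of $X$. Take $x$ where the remainder is largest in absolute value, and let $b$ be the distance from $x$ to the nearer endpoint. The second difference shows that the remainder is $O(\epsilon)$. Thus $\psi_p(x)=\alpha_p+\alpha'_p\,x/Q+O(\epsilon)$ on $X$.

Next we normalize. For affine functions $\alpha_p+\alpha'_p\,x/Q$, consider the linear map that sends $(\alpha,\alpha',\kappa)$ to the following values: $\bar\kappa$; each $s(\tau,\cdot)$ at the permutations of $(Q/2,Q/4,Q/4)$; and $r_{y,y'}$ at $Q/4$ and $Q/2$, for $(y,y')$ in a fixed finite set that generates $D$. This map does not depend on $Q$, and its value at our vector is $O(\epsilon)$. So our vector is within $O(\epsilon)$ of the kernel. For an element of the kernel, $s$, $r_{y,y'}$ and $\bar\kappa$ vanish identically. Subtracting it from $(\psi,\kappa)$ therefore leaves them, and $\Delta$, unchanged. It changes $F$ by an affine function with $\Delta\equiv0$, that is, by a constant. We may thus assume that $\kappa=O(\epsilon)$ and that $\psi=O(\epsilon)$ on $X$.

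We now extend this bound toward the boundary. For $1\le x\le2c$, give $x$ to port $p$ and split $Q-x$ as evenly as possible between its companions. Then $s\ge0$ gives $-\psi_p(x)\lesssim\epsilon$.

We claim that $\psi_{p_j}(x)\lesssim\epsilon$ for $2^j\le x\le2c$, and argue by induction on $j$. Take $(y,y')$ from (ii). If $y'_p>0$, give $Q-x$ to $p$ and $\lfloor x/2\rfloor,\lceil x/2\rceil$ to its companions. The induction hypothesis and $s\ge0$ give $-\psi_p(Q-x)\lesssim\epsilon$. So every term of $\langle y,\psi(x)\rangle+\langle y',\psi(Q-x)\rangle$ is bounded below by $-O(\epsilon)$, while the sum is nonpositive. The claim follows because $y_{p_j}>0$.

For $a_0\le x\le2c$, the same splitting now gives $-\psi_p(Q-x)\lesssim\epsilon$ for every port. Then $r(x)\ge0$ and $h>0$ give $\psi_p(Q-x)\lesssim\epsilon$. Hence $\psi=O(\epsilon)$ on $[a_0,Q-a_0]$, and $\bar\epsilon\lesssim\epsilon$.\medskip

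\textit{Step 2: $\epsilon\log Q\lesssim\bar\epsilon$.} Let $a$ be a power of two with $2a_0\le a\le c/2$. By \eqref{eq:Delta},
\begin{align}
\Delta(Q-2a,a)&=\Sigma(a;Q-2a,a)+r(Q-a)+\bar\kappa\notag\\
&\lesssim\Sigma(Q-2a;a,a)+r(a)+\bar\kappa\notag\\
&\le\Delta(a,a)+\Delta(a/2,a/2)=F(a/2)-F(2a).\label{eq:wave}
\end{align}
Let $\Phi(a)$ be the maximum of $F$ on $[a,Q-a_0]$. For $x\in[2a,Q-a_0]$, the inequality $\Delta(a,x-a)\ge0$ gives $F(x)\le\frac12(F(a)+\Phi(a))$. Hence
\[
\Phi(a)-F(a)\le2\big(\Phi(a)-\Phi(2a)\big).
\]
For $x\in[a,Q-2a]$, the inequality $\Delta(x,Q-a-x)\ge0$ gives $2F(Q-a)-\Phi(a)\le F(x)\le\Phi(a)$. This interval contains $[c,Q-c]$, so
\begin{align*}
\epsilon/2&\le\Phi(a)-F(Q-a)\\
&\le2\big(\Phi(a)-\Phi(2a)\big)+2\Delta(Q-2a,a)+F(Q-a)-F(Q-2a).
\end{align*}
Substitute \eqref{eq:wave} and sum over $a$. Each term on the right telescopes, and the total is $O(\bar\epsilon)$. The number of values of $a$ is of order $\log Q$, which completes the proof.
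\end{proof}

\begin{proof}[Proof of Lemma \ref{le:N}]
If $n\le2$, replace every share vector with two positive entries by $(1/2,1/2)$. The new equation \eqref{eq:share} at $s=1/2$ is the sum of the old equations over $s\in(0,1)$, and those at $s\in\{0,1\}$ are unchanged.

In general, we translate a share problem into the setting of Lemma \ref{le:tri}. Let $e\in E$ have flags of $k$ players, with shares $u_1,\dots,u_k$ and partial sums $\bar u_j:=u_1+\dots+u_j$.
\begin{itemize}
\item[-] If $k\ge3$, introduce a triple for each $j=2,\dots,k-1$, whose ports carry $(\bar u_{j-1},u_j,1-\bar u_j)$. Require the third port of each triple to have at $1-x$ the mass that the first port of the next triple has at $x$. Measures on the triples that satisfy this can be glued along the $\bar u_j$ into a measure on share vectors. Every share is carried by a port.
\item[-] If $k=2$, introduce one triple. Its first port carries $u_1=1-u_2$, and the other two are unconstrained.
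\item[-] If $k=1$, introduce one unconstrained triple, which only records the mass of $e$.
\end{itemize}
The gluing conditions and the equations \eqref{eq:share} with $0<s<1$ form a homogeneous linear system in $(M(x),M(1-x))$, which is the same for every $x$. Let $D$ be the cone of nonnegative pairs that satisfy this system both before and after exchanging the factors. The equations \eqref{eq:share} with $s\in\{0,1\}$ are linear equations in $m$.

The share problem is solvable if and only if some strictly positive $m$ satisfies the latter equations and has a realization. By Lemma \ref{le:tri}, there is then a solution with dyadic shares. Moreover, solvability is decided by finitely many linear systems, since $D$ has finitely many faces and the ports have finitely many orderings. For each solvable problem, try the denominators $2,4,8,\dots$ in turn. Each trial is a linear system, and one of them is feasible. Let $N$ be the largest denominator needed.
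\end{proof}

\subsection{Proof of Proposition \ref{pr:three}}\label{ap:three}

\textit{The lower bound.} Let $\delta\in[0,1]$, and consider a sequential equilibrium of an expansion in which player 1 plays $C$ with positive probability. We show that $\delta|M_{1,1}|\ge1$.

Playing $D$ yields at most $-1$, so nobody plays it in equilibrium. Take trembles as in \eqref{eq:mono}, and let $k_j\ge1$ be the order of player $j$'s tremble to $D$. It is a function of his first-stage signal. Among the terminal histories whose second-stage actions have positive probability under $\sigma$, consider three types:
\begin{itemize}
\item[$\mathsf a$:] $(D,D,C)$ followed by $(1,1,1)$, with order $k_1+k_2$;
\item[$\mathsf a'$:] $(D,D,C)$ followed by $(1,0,1)$, with order $k_1+k_2$;
\item[$\mathsf b$:] $(D,D,D)$, after which players 1 and 2 choose $1$, with order $k_1+k_2+k_3$.
\end{itemize}
Player 3 must choose $1$ with positive probability at some information set after $C$, for otherwise $E$ would be better than $C$ for player 1. This choice is optimal only if a history of type $\mathsf a$ exists. Let $w$ be the least order among histories of the three types. For an event $Z$, let $\mathsf a(Z)$ be the coefficient of $\varepsilon^w$ in the probability of the histories of type $\mathsf a$ in $Z$, and write $\mathsf a$ for the total. Define $\mathsf a'$ and $\mathsf b$ likewise.

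Consider a second-stage information set of player 1 crossed by a history of type $\mathsf b$ and order $w$. Choosing $1$ is optimal there, so he assigns probability at least $1/2$ to gaining from it. He gains only at histories of type $\mathsf a$ or $\mathsf a'$, which have order at least $w$. So the least order in the information set is $w$, and the weight of these two types is at least that of type $\mathsf b$. Sum over information sets, and argue in the same way for players 2 and 3. For all $x$ and $y$, we get
\[
\mathsf b(k_1=x)\le(\mathsf a+\mathsf a')(k_1=x),\qquad\mathsf a(k_2=y)\le\mathsf b(k_2=y),\qquad\mathsf a'\le\delta\,\mathsf a.
\]
If $\mathsf a=0$, then $\mathsf a'=\mathsf b=0$, which contradicts the definition of $w$. So $\mathsf a>0$. Since $k_3\ge1$, for every $x$,
\[
\mathsf a(k_1\le x)=\mathsf a(k_2\ge w-x)\le\mathsf b(k_2\ge w-x)\le\mathsf b(k_1<x)\le\mathsf a(k_1<x)+\mathsf a'.
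\]
Hence $\mathsf a(k_1=x)\le\delta\,\mathsf a$. As $k_1$ takes at most $|M_{1,1}|$ values, $\delta|M_{1,1}|\ge1$. This proves the second claims of both (i) and (ii).\medskip

\textit{Implementation when $\delta>0$.} Fix an integer $L\ge1+1/\delta$. The mediator draws $x$ and $y$ independently and uniformly from $\{1,\dots,L\}$ and recommends $C$ to everybody. The grades of $D$ are $x$, $y$ and $1$ for players 1, 2 and 3, and the grade of $E$ is $L+2$. At the second stage, all grades are $1$ and the mediator recommends
\begin{itemize}
\item[-] $(1,1,1)$ after $(D,D,C)$, if $x+y=L+1$ and $x\ge2$;
\item[-] $(1,0,1)$ after $(D,D,C)$, if $(x,y)=(1,L)$;
\item[-] $(1,1,0)$ after $(D,D,D)$, if $x+y=L$;
\item[-] $(0,0,1)$ after $(E,C,C)$, and $(0,0,0)$ in all remaining cases.
\end{itemize}
When told to choose $1$, players 1 and 2 find $(D,D,C)$ and $(D,D,D)$ equally likely and are indifferent. The only exception is player 1 with $x=L$, who is sure to gain. When told to choose $1$, player 3 disregards $E$, and his expected payoff is $(\delta(L-1)-1)/L\ge0$. A player told to choose $0$ believes that no opponent has deviated, so $1$ would yield $-1$. At the first stage, $C$ yields $0$, $D$ yields at most $-1$, and $E$ yields at most $-1$. So $\nu\in\GBCE_{L+2}(\Gamma_\delta)$.\medskip

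\textit{Implementation in $\SBCE(\Gamma_0)$.} Consider the expansion with no first-stage signals, whose second-stage signals are $(1,1,1)$ after $(D,D,C)$, $(1,1,0)$ after $(D,D,D)$, $(0,0,1)$ after $(E,C,C)$, and $(0,0,0)$ otherwise. Players choose $C$ and then follow their signals. Generate beliefs by correlated trembles that give probability $\varepsilon$ to each of $(D,D,C)$ and $(D,D,D)$, and $\varepsilon^2$ to every other profile except $(C,C,C)$. A player told to choose $1$ is indifferent, and a player told to choose $0$ would get $-1$ from choosing $1$. First-stage incentives are as above. This is a conditional probability perfect Bayesian equilibrium, so $\nu\in\SBCE(\Gamma_0)$. \qed

\end{document}
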